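# Dual Failure Replacement Paths in $\tilde O(n^{8/3})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an unweighted directed graph $G$ with $n$ vertices and $m$ edges, and two vertices $s$ and $t$, the *dual failure replacement paths* problem asks for the $s$–$t$ distance after the failure of any two edges. Vassilevska Williams, Woldeghebriel and Xu [VWX22] showed that combinatorial algorithms need $n^{8/3-o(1)}$ time under the Boolean matrix multiplication hypothesis, and asked whether $\tilde O(n^{8/3})$ time is achievable. We answer this question affirmatively, with a randomized combinatorial algorithm that runs in $\tilde O(mn^{2/3}+n^{5/2})$ time. The main tool is an algorithmic form of the argument by which Parter [Par15] bounded the size of dual failure BFS structures: a vertex has to read its incoming edges only once per path length, rather than once per pair of failures. We also extend the lower bound to sparser graphs, which shows that the running time is conditionally optimal for all $m\ge n^{11/6}$.

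## 1 Introduction

**Background and motivation.** Let $\pi$ be a shortest $s$–$t$ path in an unweighted directed graph $G$. A *replacement path* for a set $F$ of failed edges is a shortest $s$–$t$ path in $G\setminus F$. We consider *combinatorial* algorithms for computing the lengths of these paths, that is, algorithms that do not use fast matrix multiplication.

The single failure case is well understood. Roditty and Zwick [RZ12] solve it in $\tilde O(m\sqrt n)$ time. A polynomial improvement would refute the *BMM hypothesis*, which states that no combinatorial algorithm multiplies two $\nu\times\nu$ Boolean matrices in $O(\nu^{3-\varepsilon})$ time. The hypothesis is equivalent to the same statement for triangle detection [VW18]. Chechik and Magen [CM20] handle all targets at once in $\tilde O(m\sqrt n+n^2)$ time.

For two failures, the first relevant edge lies on $\pi$ and the second lies on the replacement path of the first. All answers therefore fit in a table of size $O(n^2)$. The problem *2FRP* is to compute such a table, from which the distance for any two failed edges is read in constant time.

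Vassilevska Williams, Woldeghebriel and Xu [VWX22] solved 2FRP in $\tilde O(n^3)$ time, even with weights. They proved a conditional lower bound of $n^{8/3-o(1)}$ for combinatorial algorithms on unweighted digraphs, and left a matching algorithm as an open problem. Chechik and Zhang [CZ24] gave the first subcubic combinatorial algorithm, with running time $\tilde O(n^{3-1/18})$, and an algebraic algorithm with running time $\tilde O(n^{2.8716})$. Harada and Terao [HT26a] recently gave a simpler and faster combinatorial algorithm. The statement of their bound was not available to us, so we make no numerical comparison with it.

Two neighboring problems have recently been resolved. In undirected graphs, 2FRP takes $\tilde O(m\sqrt n+n^2)$ time [NV26]. In digraphs, three failures can be handled in $\tilde O(n^3)$ time, which is essentially the size of the output [HT26b].

The exponent $8/3$ has a structural counterpart. A subgraph preserving all distances from $s$ needs $\Theta(n^{3/2})$ edges in the worst case under one failure [PP13], and $\Theta(n^{5/3})$ edges under two failures (Parter [Par15], extended to digraphs by Gupta and Khan [GK17]). This was the evidence offered in [VWX22] for an $\tilde O(n^{8/3})$ algorithm. The size bounds do not give one by themselves, since the construction of [Par15] first computes the replacement paths and then counts their last edges.

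**Contributions.** We resolve the open problem of [VWX22].

**Theorem 1.1 (Upper bound).** *There is a randomized combinatorial algorithm that solves 2FRP in unweighted directed graphs, with high probability, in $\tilde O(mn^{2/3}+n^{5/2})=\tilde O(n^{8/3})$ time.*

The lower bound of [VWX22] is the case $\alpha=2$ of the next theorem, which adapts their reduction to sparser graphs.

**Theorem 1.2 (Lower bound).** *Let $4/3\le\alpha\le2$ and $\varepsilon>0$. Under the BMM hypothesis, no combinatorial algorithm solves 2FRP in $O(n^{\alpha+2/3-\varepsilon})$ time on unweighted digraphs with $O(n^\alpha)$ edges.*

Hence Theorem 1.1 is tight for $m\ge n^{11/6}$. Its main new ingredient is a deterministic algorithm for single failures in a graph whose root gradually gains edges.

**Theorem 1.3 (Single failures with a growing root).** *Let $J$ be a digraph with $n'$ vertices, $m'$ edges, positive integer edge lengths, and a root $o$ with no incoming edges. Let $J_1\subseteq\dots\subseteq J_K=J$ be spanning subgraphs that differ only in edges leaving $o$, and let $\Lambda$ be a positive integer. After $\tilde O((K+\Lambda)m'+K\Lambda n')$ preprocessing time, the value $\min\{\Lambda,\mathrm{dist}(o,v,J_\tau\setminus\{e\})\}$ can be returned in constant time for any $\tau$, $v$ and $e$.*

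**Techniques and proof outline.** Following [Par15], we call a pair of failures a *$(\pi,\mathsf D)$ pair* if exactly one of its edges is on $\pi$, and a *$(\pi,\pi)$ pair* if both are.

*Recap for one failure and a first attempt.* A single failure replacement path leaves $\pi$ once. As in [RZ12], long detours are hit by a random sample of vertices, and short detours stay within a few BFS levels of the failure. The same holds for a $(\pi,\mathsf D)$ pair.

Detours of length at least $\ell$ are found by single failure computations from $\tilde O(n/\ell)$ sampled sources, whose cost is dominated by $\tilde O(mn/\sqrt\ell)$ in dense graphs. For shorter detours, a vertex may be relevant to about $\ell$ first failures, each with about $\ell$ second failures. Reading its incoming edges for every such pair costs $m\ell^2$ in total. This gives only $mn^{4/5}$. To reach $mn^{2/3}$, the short detours must be handled in about $m\ell$ time.

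*Monotone lengths.* In [Par15], replacement paths that contribute new last edges at a vertex $v$ are ordered by their points of divergence. For the main classes of paths, the lengths are then shown to decrease strictly. A range of $\ell$ lengths thus accommodates only $\ell$ such paths.

We turn this count into an algorithm. Moving the first failure along $\pi$ amounts to adding root edges, as in Theorem 1.3. Let $M_\tau(v)$ be the largest distance to $v$ that a second failure can cause in $J_\tau$. We show that a replacement path in $J_\tau$ shorter than $M_{\tau+1}(v)$ can reuse the last edge found in $J_{\tau+1}$. New last edges are therefore needed only at lengths between $M_{\tau+1}(v)$ and $M_\tau(v)$, and these ranges telescope. For each length, one pass over the incoming edges of $v$ serves all second failures together.

*Two failures on $\pi$.* Here the path may return to $\pi$ many times, moving backward between the failures [VWX22]. Close pairs are handled by dynamic programming. For a distant pair, we cover the relevant part of the path by $\pi$ and two single failure paths with sampled endpoints. The single failure paths of one source have only $\tilde O(\sqrt n)$ distinct last edges at each vertex. This lets us finish with Dijkstra's algorithm in sparse local graphs.

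**Road map.** Section 2 fixes notation. Section 3 proves Theorems 1.1 and 1.3, and Section 4 proves Theorem 1.2.

**Beyond dense graphs.** For $m<n^{11/6}$ we do not match the lower bound. The term $n^{5/2}$ arises only from distant $(\pi,\pi)$ pairs, and all other steps take $\tilde O(mn^{2/3}+n^{7/3})$ time. Whether $\tilde O(mn^{2/3}+n^2)$ is achievable remains open.

## 2 Notation

The graph $G$ is simple. We discard the vertices that lie on no $s$–$t$ walk, so $m\ge n-1$, and we assume that $n$ exceeds a suitable constant. The length of a path $P$ is $|P|$, its subpath from $u$ to $v$ is $P[u,v]$, and $\circ$ denotes concatenation. We write $G\setminus e$ for $G\setminus\{e\}$.

Fix a shortest path $\pi=(p_0=s,\dots,p_N=t)$. Let $e_i=(p_i,p_{i+1})$, let $\pi[y,z]$ be the subpath from $p_y$ to $p_z$, and let $G^\circ=G\setminus E(\pi)$. A *detour* is a nonempty path of $G^\circ$ whose endpoints are on $\pi$ and whose inner vertices are not. The *level* of $v$ is $\mathrm{lev}(v)=\mathrm{dist}(s,v,G)$. Levels grow by at most one along an edge, which gives the following.

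**Observation 2.1.** *A path from $p_y$ to $p_z$ has at least $z-y$ edges. If it has at most $r$ edges, then all its vertices have levels in $[z-r,y+r]$.*

**Tie breaking.** We break ties in $G$, in $G^\circ$, and in the $O(\log n)$ graphs $G_q$ of Section 3.6, each with up to two further edges deleted. These polynomially many subgraphs depend only on $\pi$.

For a large constant $c$, give each edge $e$ the weight $W(e)=n^{c+1}+\eta(e)$. Here $\eta(e)=0$ on $\pi$, and the other values are independent and uniform in $\{1,\dots,n^c\}$. A lightest path is then a shortest path, and every subpath of $\pi$ is the unique lightest path between its endpoints.

Two distinct simple paths with the same endpoints differ in an edge outside $\pi$. Given all other weights, at most one value of $\eta(e)$ creates a tie between the lightest path through $e$ and the lightest path avoiding $e$. This is the isolation argument of [MVV87]. By a union bound, with high probability all lightest paths in all our subgraphs are unique. We denote them by $SP(u,v,G')$. The weights only select paths, and $|P|$ and $\mathrm{dist}$ still count edges.

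**Sampling.** For each power of two $r\le n$, the set $X_r$ contains each vertex independently with probability $\min\{1,c\ln n/r\}$. With high probability, $|X_r|=\tilde O(n/r)$, and $X_r$ contains one of any $r$ consecutive vertices of every path $SP(u,v,G')$. We condition on these events and on uniqueness.

Throughout, $\ell$ is the power of two with $n^{2/3}\le\ell<2n^{2/3}$.

## 3 Description and Analysis of Algorithm $\mathsf{DualRP}$

**Algorithm $\mathsf{DualRP}$.** The algorithm has four steps.

1. *Single failures.* Compute the paths $Q_i=SP(s,t,G\setminus e_i)$ (Section 3.2).
2. *One failure on $\pi$ and one on the detour.* Handle the pairs $\{e_i,e\}$ with $e\in Q_i\setminus\pi$ (Sections 3.3 and 3.4).
3. *Two close failures on $\pi$.* Handle the pairs $\{e_i,e_j\}$ with $0<j-i\le\ell$ (Section 3.5).
4. *Two distant failures on $\pi$.* Handle the pairs $\{e_i,e_j\}$ with $j-i>\ell$ (Section 3.6).

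No other pairs need to be stored. A pair disjoint from $\pi$ has answer $N$. A pair $\{e_i,e\}$ with $e\notin Q_i$ has answer $|Q_i|$. If $Q_i$ does not exist, every pair containing $e_i$ has answer $\infty$.

For each pair $F$, the algorithm outputs the minimum of several *candidates*. Every finite candidate is the length of an $s$–$t$ walk in $G\setminus F$. It therefore suffices to show that, when $P=SP(s,t,G\setminus F)$ exists, some candidate is at most $|P|$.

### 3.1 Structural properties of detours

The following description is standard [VWX22, CZ24].

**Lemma 3.1.** *Let $P=SP(s,t,G\setminus F)$.*

*(a) If $F\cap E(\pi)=\{e_i\}$, then $P=\pi[0,a]\circ D\circ\pi[b,N]$, where $a\le i<b$ and $D$ is a detour.*

*(b) If $F=\{e_i,e_j\}$ with $i<j$, then for some $k\ge0$, $a\le i$ and $d>j$,*
$$P=\pi[0,a]\circ D_0\circ R_1\circ D_1\circ\cdots\circ R_k\circ D_k\circ\pi[d,N].$$
*Each $D_g$ is a detour and is a shortest path in $G^\circ$. Each **run** $R_g=\pi[b_g,c_g]$ satisfies $i<b_g\le c_g\le j$. The runs move backward: $c_{g+1}<b_g$.*

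**Proof.** Suppose that $P$ visits $p_y$ and later $p_z$, where $y\le z$ and $\pi[y,z]$ avoids $F$. Then $P[p_y,p_z]=\pi[y,z]$, since this is the unique lightest path between them.

Let $a$ be the largest index at most $i$ visited by $P$. Let $b$ in (a), or $d$ in (b), be the smallest visited index beyond the last failure on $\pi$. The property above gives the prefix and the suffix, and proves (a).

In (b), the remaining part of $P$ meets $\pi$ internally only at indices in $(i,j]$. Split it into maximal subpaths of $\pi$ and detours. If $b_g\le c_{g+1}$, then $P$ follows $\pi$ from $p_{b_g}$ to $p_{c_{g+1}}$, contradicting the presence of $D_g$. Finally, each $D_g$ is shortest in $G^\circ$ because $G^\circ\subseteq G\setminus F$. ∎

### 3.2 Single failures from many sources

We need single failure distances from several sources, together with a bound on the number of distinct last edges. The multi-scale sampling below is due to Gupta, Jain and Modi [GJM20], who treated undirected graphs. Taking last edges from the trees of sampled vertices appears in [BGPV17], and the directed multi-source problem is studied by Harada and Izumi [HI26]. We claim no novelty for the running time, and include a proof because we also need the degree bounds.

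**Lemma 3.2.** *Let $G'$ be $G$, $G^\circ$, one of the graphs $G_q$, or the reverse of one of these. Let $S$ be a set of $\sigma\ge1$ vertices. In $\tilde O(m\sqrt{n\sigma}+\sigma n^2)$ time one can compute:*

*(a) a table giving the length and the last edge of $SP(h,v,G'\setminus e)$ in constant time, for all $h\in S$, $v$ and $e$;*

*(b) for each $h\in S$, the union $H_h$ of these paths over all $v$ and $e$.*

*Every in-degree in $H_h$ is $\tilde O(\sqrt n)$, and every in-degree in $\bigcup_{h\in S}H_h$ is $\tilde O(\sqrt{n\sigma})$.*

**Proof.** Let $L$ be the power of two with $L\le\sqrt{n/\sigma}<2L$. Compute the tree $T_x$ of the paths $SP(x,\cdot,G')$ for every $x\in S$, and for every $x\in X_r$ with $r\ge L$. This takes $\tilde O(m\sigma+mn/L)$ time. Let $E_r(v)$ be the set of edges entering $v$ in the trees $T_x$ with $x\in X_r$. Then $|E_r(v)|=\tilde O(n/r)$.

Fix $h\in S$ and an edge $e=(u,u')$ of $T_h$. Only the vertices $v$ in the subtree of $u'$ are affected by the failure of $e$. For such $v$, let $\rho=\mathrm{dist}(u',v,G')$, which is the depth of $v$ below $u'$. We *allow* all edges entering $v$ if $\rho<L$. Otherwise we allow only $E_r(v)$, where $r\le\rho<2r$.

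We claim that the last edge of $P=SP(h,v,G'\setminus e)$ is allowed. Suppose that $\rho\ge L$. Since $|P|\ge\mathrm{dist}(h,v,G')>\rho\ge r$, one of the $r$ vertices preceding $v$ on $P$ is some $x\in X_r$. Every $x$–$v$ path through $e$ has at least $\rho+1>|P[x,v]|$ edges. Hence $SP(x,v,G')$ avoids $e$ and equals $P[x,v]$, which proves the claim.

Run Dijkstra's algorithm with weights $W$ on the subtree of $u'$, using the allowed edges other than $e$. Vertices outside the subtree keep their distances in $T_h$. By the claim, this finds all the paths $SP(h,v,G'\setminus e)$.

For fixed $h$ and $v$, each value of $\rho$ arises from at most one edge $e$. The number of allowed edges at $v$, summed over $e$, is thus at most
$$L\cdot\mathrm{indeg}(v)+\sum_r r\,|E_r(v)|=L\cdot\mathrm{indeg}(v)+\tilde O(n).$$
Summing over $v$ and $h$ gives the running time. Queries are answered by an ancestor test in $T_h$ and a lookup.

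Every edge of $H_h$ is the last edge of one of the computed paths. At $v$, these are the tree edge, at most $L$ edges with $\rho<L$, and at most $\min\{r,|E_r(v)|\}=\tilde O(\sqrt n)$ edges for each $r$. Over all sources, they number at most $\sigma(L+1)+\sum_{r\ge L}|E_r(v)|=\tilde O(\sqrt{n\sigma})$. ∎

Step 1 applies the lemma to $G$ with $S=\{s\}$ and traces each $Q_i$ through its last edges. It stores the predecessor of every vertex on every $Q_i$, so that $e\in Q_i$ can be tested in constant time.

### 3.3 Reusing last edges

In this section we prove Theorem 1.3. Path lengths refer to the edge lengths $\mathrm{len}(\cdot)$ of $J$, and ties are broken arbitrarily. Write
$$d_\tau(v)=\mathrm{dist}(o,v,J_\tau),\qquad d_\tau(v,e)=\mathrm{dist}(o,v,J_\tau\setminus e),$$
and define
$$M_\tau(v)=\min\Big\{\Lambda,\ \max_{e\in E(J)}d_\tau(v,e)\Big\},\qquad M_{K+1}(v)=0.$$
The graphs are nested, so $\Lambda\ge M_1(v)\ge\dots\ge M_{K+1}(v)=0$.

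**Lemma 3.3.** *Let $\tau<K$ and $v\ne o$, and suppose that $d_\tau(v,e)<M_{\tau+1}(v)$. Then the last edge of any shortest $o$–$v$ path in $J_{\tau+1}\setminus e$ is also the last edge of a shortest $o$–$v$ path in $J_\tau\setminus e$.*

**Proof.** Let $P$ and $P'$ be shortest $o$–$v$ paths in $J_\tau\setminus e$ and $J_{\tau+1}\setminus e$, respectively. Choose an edge $e^*=(x,y)$ with
$$d_{\tau+1}(v,e^*)\ge M_{\tau+1}(v)>|P|\ge|P'|.$$
Both paths lie in $J_{\tau+1}$, so both contain $e^*$.

The root has no incoming edges, so $P'[y,v]$ avoids $o$ and therefore lies in $J_\tau\setminus e$. It is shortest in $J_{\tau+1}\setminus e$, so $|P'[y,v]|\le|P[y,v]|$. Thus $P[o,y]\circ P'[y,v]$ is a shortest $o$–$v$ path in $J_\tau\setminus e$. It has the same last edge as $P'$; when $y=v$, that edge is $e^*$. ∎

**The procedure.** We process the stages $\tau=K,K-1,\dots,1$ in this order. Stage $\tau$ begins by computing a shortest path tree $T_\tau$ of $J_\tau$.

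An *entry* of the stage is a pair $(v,e)$ with $d_\tau(v)<\Lambda$ and $e\in T_\tau[o,v]$. Each vertex has fewer than $\Lambda$ entries, which we order by the depth of $e$. For all other pairs, either $d_\tau(v,e)=d_\tau(v)$ or both values are at least $\Lambda$. So it suffices to evaluate the entries, and they also determine $M_\tau$.

An edge $f=(u,v)$ of $J_\tau$ *certifies* the entry $(v,e)$ in round $\lambda$ if
$$f\ne e\qquad\text{and}\qquad d_\tau(u,e)+\mathrm{len}(f)\le\lambda .$$
To *settle* the entry is to record the value $\lambda$ and the edge $f$.

Each entry has up to two *default edges*. The first is the edge of $T_\tau$ entering $v$. The second exists if $\tau<K$ and $d_{\tau+1}(v,e)<\Lambda$. It is the edge recorded for $(v,e)$ in stage $\tau+1$, or the edge of $T_{\tau+1}$ entering $v$ if $(v,e)$ was not an entry of that stage.

The stage runs in rounds $\lambda=1,\dots,\Lambda-1$, each with two phases.

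- **Phase (i).** Settle every unsettled entry that is certified by one of its default edges.
- **Phase (ii).** *Scan* every vertex $v$ that has an unsettled entry and satisfies $\lambda\ge M_{\tau+1}(v)$. A scan makes one pass over the edges $f$ entering $v$ in $J_\tau$. For each $f$, as long as $f$ certifies the deepest unsettled entry of $v$, settle that entry.

Entries that are never settled receive the value $\Lambda$.

**Lemma 3.4.** *The entries settled in round $\lambda$ of stage $\tau$ are exactly those with $d_\tau(v,e)=\lambda$. Each recorded edge is the last edge of a shortest $o$–$v$ path in $J_\tau\setminus e$.*

**Proof.** We use induction over the stages, and over $\lambda$ within a stage. At the start of round $\lambda$, all values $d_\tau(u,e)<\lambda$ are known. Edge lengths are positive, so certification can be tested in constant time. An entry settled in this round has value at most $\lambda$, and it was not settled earlier. Its value is therefore $\lambda$, and its recorded edge ends a shortest path.

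Conversely, let $(v,e)$ be an entry of value $\lambda$ that is not settled in Phase (i). Its second default edge does not certify it, so Lemma 3.3 gives $\lambda\ge M_{\tau+1}(v)$. This inequality is trivial when $\tau=K$. Hence $v$ is scanned.

Let $P$ be a shortest $o$–$v$ path in $J_\tau\setminus e$, and let $f$ be its last edge. Suppose that $P$ contains an edge $(x,y)$ of $T_\tau[o,v]$ deeper than $e$. Then $P[o,x]\circ T_\tau[x,v]$ avoids $e$, is no longer than $P$, and ends with the tree edge entering $v$. The first default edge would then have certified $(v,e)$, a contradiction.

So $P$ avoids $e$ and every deeper edge of $T_\tau[o,v]$. Consequently $f$ certifies $(v,e)$ and all deeper entries of $v$. When the scan reaches $f$, it cannot move on while $(v,e)$ is unsettled. ∎

**Lemma 3.5.** *Over all stages, each vertex is scanned at most $K+\Lambda$ times.*

**Proof.** If $v$ is scanned in round $\lambda$ of stage $\tau$, then $\lambda\ge M_{\tau+1}(v)$. It also has an unsettled entry, so $M_\tau(v)\ge\lambda$ by Lemma 3.4. The number of scans is therefore at most
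$$\sum_{\tau=1}^K\big(M_\tau(v)-M_{\tau+1}(v)+1\big)\le\Lambda+K.\qquad∎$$

**Proof of Theorem 1.3.** Correctness is Lemma 3.4. The trees cost $\tilde O(K(m'+n'))$ in total, and each stage has $O(\Lambda n')$ entries.

Phase (i) uses one bucket per round. Let $f=(u,v)$ be a default edge of $(v,e)$, with $f\in J_\tau$ and $f\ne e$. If $(u,e)$ is not an entry, place $(v,e)$ in bucket $d_\tau(u)+\mathrm{len}(f)$ at the start of the stage. Otherwise attach $(v,e)$ to $(u,e)$, and place it in bucket $\lambda'+\mathrm{len}(f)$ when $(u,e)$ is settled with value $\lambda'$. Buckets beyond $\Lambda-1$ are ignored. This takes constant time per entry.

For Phase (ii), keep the unsettled entries of each vertex in a doubly linked list. Deciding which vertices to scan costs $O(\Lambda n')$ per stage. A scan of $v$ costs $O(\mathrm{indeg}(v))$, plus a constant for each entry it settles. By Lemma 3.5, the total time is $\tilde O((K+\Lambda)m'+K\Lambda n')$. ∎

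### 3.4 Computing the $(\pi,\mathsf D)$ pairs

Let $F=\{e_i,e\}$ with $e\in Q_i\setminus\pi$. By Lemma 3.1(a), $P=\pi[0,a]\circ D\circ\pi[b,N]$, where $a\le i<b$ and $D$ lies in $G^\circ\setminus e$.

**Lemma 3.6.** *Step 2 can be performed in $\tilde O(mn^{2/3}+n^{7/3})$ time.*

**Proof.** We produce two candidates, one for long detours and one for short detours.

*Case (1): $|D|\ge\ell$.* Then $D$ contains a vertex of $X_\ell$. Apply Lemma 3.2 to $G^\circ$ and to its reverse, with $S=X_\ell$ and $\sigma=\tilde O(n^{1/3})$. The candidate is
$$\min_{h\in X_\ell}\Big(\min_{a'\le i}\big(a'+\mathrm{dist}(p_{a'},h,G^\circ\setminus e)\big)+\min_{b'>i}\big(\mathrm{dist}(h,p_{b'},G^\circ\setminus e)+N-b'\big)\Big).$$
It is the length of a walk in $G\setminus F$, and it is at most $|P|$.

For each $h$, only the $O(n)$ edges $e$ in its two shortest path trees affect the inner minima. For each such edge, and once for the fault-free case, running minima give the values for all $i$ in $O(n)$ time. The outer minimum costs $O(\sigma)$ for each of the $O(n^2)$ pairs. The total time is $\tilde O(m\sqrt{n\sigma}+\sigma n^2)$, as required.

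*Case (2): $|D|<\ell$.* We treat together all $i$ with $q\ell\le i<(q+1)\ell$, for an integer $q\ge 0$. Put $a_0=(q-1)\ell$ and
$$V_q=\{v: a_0<\mathrm{lev}(v)<(q+2)\ell\}.$$
By Observation 2.1, $D$ lies in $V_q$, and we have $a>a_0$ and $b\le i+\ell$.

Let $J_i$ consist of $G^\circ[V_q]$ with unit lengths and a new root $o$. For every index $a'\geq 0$ with $a_0<a'\le i$, add the edge $(o,p_{a'})$ of length $a'-a_0$. These at most $\ell$ graphs are nested and differ only in root edges. Apply Theorem 1.3 with $\Lambda=3\ell$. The candidate is
$$\min_{i<b'\le i+\ell}\big(a_0+\mathrm{dist}(o,p_{b'},J_i\setminus e)+N-b'\big),$$
where only distances below $\Lambda$ are used. Each term is the length of a walk in $G\setminus F$. The path $(o,p_a)\circ D$ has length $a-a_0+|D|<3\ell$, so the term $b'=b$ is at most $|P|$.

For fixed $i$, first find the best $b'$ with no second failure. The minimum can change only if $e$ is one of the fewer than $\Lambda$ edges on the tree path to that vertex. Each of these edges takes $O(\ell)$ time, so evaluation costs $O(n+\ell^2)$ per $i$.

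Each vertex belongs to at most three sets $V_q$. Summing the bound of Theorem 1.3 over $q$ gives $\tilde O(m\ell+n\ell^2)$ time. ∎

### 3.5 Computing the close $(\pi,\pi)$ pairs

We first build some tables that are used in both remaining steps.

**Claim 3.7.** *In $\tilde O(mn^{2/3}+n^{7/3})$ time one can compute the distances in $G^\circ$ to and from every vertex of every $X_r$ with $r\ge\ell/8$, and the values $\delta(y,z)=\mathrm{dist}(p_y,p_z,G^\circ)$ for all $z\ge y-\ell$.*

**Proof.** The first part takes $\tilde O(n/\ell)$ BFS computations. If $SP(p_y,p_z,G^\circ)$ has at least $\ell$ edges, it contains a vertex of $X_\ell$. Trying all these vertices for all pairs costs $\tilde O(n^3/\ell)$.

Otherwise, by Observation 2.1, the path stays within the levels $(y-2\ell,y+\ell)$. It is found by a BFS from $p_y$ restricted to these levels. Each vertex takes part in at most $3\ell$ such searches, so they cost $O(m\ell)$ in total. ∎

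Define
$$\mathrm{In}(i,b)=\min_{a\le i}\big(a+\delta(a,b)\big)\quad(b>i),\qquad \mathrm{Out}(j,v)=\min_{d>j}\big(\mathrm{dist}(v,p_d,G^\circ)+N-d\big).$$
In the second definition, $v$ is either $p_c$ with $c\le j$ or one of the sampled vertices of Claim 3.7. Also define
$$\mathrm{In}^*(i,y)=\min_{i<b\le y}\big(\mathrm{In}(i,b)+y-b\big),\qquad \mathrm{Out}^*(j,z)=\min_{z\le c\le j}\big(c-z+\mathrm{Out}(j,p_c)\big),$$
$$\mathrm{Jump}(i,j)=\min_{d>j}\big(\mathrm{In}(i,d)+N-d\big).$$
All these tables are running minima and take $O(n^2)$ time.

From now on, $F=\{e_i,e_j\}$ with $i<j$, and $P$ is written as in Lemma 3.1(b). The value $\mathrm{Jump}(i,j)$ is always a candidate, and it is at most $|P|$ when $k=0$. We may therefore assume that $k\ge1$.

The next lemma uses the backward distances of [VWX22], restricted to a band of width $\ell$.

**Lemma 3.8.** *Given the tables above, Step 3 can be performed in $O(n\ell^2)=O(n^{7/3})$ time.*

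**Proof.** Set $B(y,y)=0$. For $y-\ell\le z<y$, in decreasing order of $z$, set
$$B(y,z)=\min_{z<b\le c\le y}\big(B(y,b)+(c-b)+\delta(c,z)\big).$$
By induction, a finite $B(y,z)$ is the length of a walk from $p_y$ to $p_z$ in $G^\circ\cup\pi[z,y]$. Each value takes $O(\ell)$ time, by increasing $c$ and maintaining the minimum of $B(y,b)-b$ over $z<b\le c$.

The candidate for $F$ is
$$\min_{i<z\le y\le j}\big(\mathrm{In}^*(i,y)+B(y,z)+\mathrm{Out}^*(j,z)\big).$$
Each term is the length of a walk in $G\setminus F$. If $k=1$, the term $y=z=c_1$ is at most $|P|$. If $k\ge2$, the runs move backward, so induction on $g$ gives $B(c_1,b_g)\le|P[p_{c_1},p_{b_g}]|$ for $2\le g\le k$. The term $y=c_1$, $z=b_k$ is then at most $|P|$.

For each of the $O(n\ell)$ pairs $(j,y)$, running minima over $z$ give $\min_{i<z\le y}(B(y,z)+\mathrm{Out}^*(j,z))$ for all $i\ge j-\ell$ in $O(\ell)$ time. The minimum over $y$ then costs $O(\ell)$ per pair $(i,j)$. ∎

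### 3.6 Computing the distant $(\pi,\pi)$ pairs

Fix a power of two $w>\ell/8$. We handle all pairs with $4w\le j-i<8w$. There are $O(\log n)$ choices of $w$, and together they cover all distant pairs.

**Reduction to a long last detour.** Let $\theta=\lfloor(i+j)/2\rfloor$, and use $\mathrm{In}^*(i,\theta)+\mathrm{Out}^*(j,\theta)$ as a candidate. If $b_1\le\theta\le c_k$, then $k=1$ because the runs move backward, and this candidate is at most $|P|$.

Otherwise $c_k<\theta$ or $b_1>\theta$. By Observation 2.1, $D_k$ or $D_0$, respectively, has more than $w$ edges. Reversing all edges and exchanging $s$ with $t$ swaps the first and last detours and preserves $j-i$. We run the procedure below on both the given instance and the reversed one. Hence we may assume that **$D_k$ has an inner vertex $x\in X_w$.**

**Covering $P$ by single failure paths.** Assign the edge $e_y$ to *block* $\lfloor y/w\rfloor$. For $q\in\{0,\dots,9\}$, let $G_q$ be obtained from $G$ by deleting the edges of $\pi$ whose block is $q$ modulo $10$. The idea of deleting a block of $\pi$ and computing single failure paths from sampled vertices comes from [CZ24]. Deleting blocks periodically lets ten graphs serve all pairs at this scale.

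Apply Lemma 3.2 with $S=X_w$ to each $G_q$ and to its reverse. Since $\sigma=\tilde O(n/w)$, this takes $\tilde O(mn^{2/3}+n^{7/3})$ time. For $h\in X_w$, let $H_h^+$ be the union of the ten resulting graphs of paths leaving $h$. Let $H_h^-$ be the union of the ten graphs of paths entering $h$. The degree bounds of Lemma 3.2 apply to in-degrees in the graphs $H_h^+$ and to out-degrees in the graphs $H_h^-$.

Let $\mu=(\lfloor i/w\rfloor+2)w$, so that $i+w<\mu\le i+2w$.

**Lemma 3.9.** *(a) If $b_1\le\mu$, then $P[p_{b_1},x]\subseteq\pi\cup H_x^-$.*

*(b) If $b_1>\mu$, then $D_0$ has an inner vertex in $X_w$. For every such vertex $h$, we have $P[p_{b_1},x]\subseteq\pi\cup H_h^+\cup H_x^-$.*

**Proof.** The block of $e_j$ exceeds the block of $e_i$ by at least $4$ and at most $8$. Let $G'$ be the graph $G_q$ that omits $e_i$. It contains $\pi[\mu,j]$. Let $G''$ be the graph $G_q$ that omits $e_j$. It contains $\pi[i+1,\mu]$. Both $G'\setminus e_j$ and $G''\setminus e_i$ are subgraphs of $G\setminus F$.

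Let $R_g$ be the first run with $b_g\le\mu$, if there is one. All later runs lie in $\pi[i+1,\mu]$, so $P[p_{c_g},x]$ lies in $G''\setminus e_i$. This subpath is lightest in $G\setminus F$, so it equals $SP(p_{c_g},x,G''\setminus e_i)$ and is contained in $H_x^-$. The run $R_g$ itself lies in $\pi$. In case (a) we have $g=1$, and we are done.

In case (b), $D_0$ has at least $b_1-a>w$ edges, so it has an inner vertex $h\in X_w$. Let $v=p_{b_g}$ if $g$ exists, and let $v=x$ otherwise. All runs before $v$ lie in $\pi[\mu,j]$. Hence $P[h,v]=SP(h,v,G'\setminus e_j)$, which is contained in $H_h^+$. ∎

**Removing the dependence on $j$.** Let $p_{\beta_i}$ be the vertex at which the detour of $Q_i$ ends. If $\beta_i>j$, then $Q_i$ avoids $F$, so $P=Q_i$ and $k=0$. Thus $\beta_i\le j$.

**Observation 3.10.** *Either $c_1<\beta_i$, or $P[s,p_{c_1}]=Q_i[s,p_{c_1}]$. In both cases, $c_g<\beta_i$ for all $g\ge2$.*

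**Proof.** Suppose that $c_1\ge\beta_i$. Then $Q_i[s,p_{c_1}]$ is the lightest path to $p_{c_1}$ in $G\setminus e_i$. It avoids $e_j$ because $c_1\le j$, so it is a prefix of $P$. In particular $b_1=\beta_i$. The last assertion follows since the runs move backward. ∎

Fix $i$ with $\beta_i<i+8w$, and let $U_i=\{v:i-w\le\mathrm{lev}(v)\le i+9w\}$. For a subgraph $\Gamma\subseteq G$, the *local graph* $\mathcal K_i(\Gamma)$ has vertex set $U_i\cup X_w$ and three kinds of edges:

1. the edges of $\Gamma\cap G^\circ$ with both ends in $U_i$, of length $1$;
2. the edges $e_y$ with $i<y<\beta_i$, of length $1$;
3. the arcs $(p_y,h)$ and $(h,p_y)$ for all $h\in X_w$ and all indices $i<y<i+8w$, whose lengths are the corresponding distances in $G^\circ$.

This graph does not depend on $j$. For every $j\ge\beta_i$, each of its paths represents a walk of the same length in $G\setminus\{e_i,e_j\}$.

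**Claim 3.11.** *Suppose that $P[p_{b_1},x]\subseteq\pi\cup\Gamma$. Then*
$$\mathrm{dist}(p_{c_1},x,\mathcal K_i(\Gamma))\le|P[p_{c_1},x]|.$$
*If $c_1<\beta_i$, the same holds with $b_1$ in place of $c_1$.*

**Proof.** By Observation 3.10, the runs on the subpath in question consist of edges of kind 2. Consider a detour between two runs. If it has at most $w$ edges, it lies in $U_i$ by Observation 2.1, so its edges are of kind 1. Otherwise it contains a vertex of $X_w$, and it can be replaced by two arcs of kind 3. The final part $P[p_{c_k},x]$ is replaced by one such arc. ∎

**Lemma 3.12.** *Given the tables of Section 3.5, Step 4 can be performed in $\tilde O(mn^{2/3}+n^{5/2})$ time.*

**Proof.** We perform two types of search, one for each case of Observation 3.10. Their candidates are used for the indices $j\ge\beta_i$ of the current scale. Each vertex lies in at most $10w+1$ sets $U_i$, so $\sum_i|U_i|=O(nw)$. Each local graph has $\tilde O(w\cdot n/w)=\tilde O(n)$ edges of kinds 2 and 3.

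*Case (1): $c_1\ge\beta_i$.* Here $D_0$ is the detour of $Q_i$. Let $h_i$ be any inner vertex of this detour in $X_w$. If there is none, take $H^+_{h_i}$ to be empty. For each $i$ and each $x'\in X_w$, run Dijkstra's algorithm toward $x'$ in $\mathcal K=\mathcal K_i(H_{h_i}^+\cup H_{x'}^-)$. This yields the candidate
$$\min_{\beta_i\le y\le j}\big(|Q_i[s,p_y]|+\mathrm{dist}(p_y,x',\mathcal K)\big)+\mathrm{Out}(j,x').$$
It is the length of a walk in $G\setminus F$. By Lemma 3.9, Observation 3.10 and Claim 3.11, the choice $x'=x$, $y=c_1$ gives a value at most $|P|$.

Running minima produce the candidates for all $j$ in $O(w)$ time per search. By the degree bounds, $\mathcal K$ has $\tilde O(\sqrt n\,|U_i|+n)$ edges. It can be built in this time from the incoming lists of $H^+_{h_i}$ and the outgoing lists of $H^-_{x'}$. The total time is
$$\tilde O\Big(\frac nw\big(\sqrt n\cdot nw+n^2\big)\Big)=\tilde O(n^{5/2}).$$

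*Case (2): $c_1<\beta_i$.* Let $\Gamma=\bigcup_{h\in X_w}(H_h^+\cup H_h^-)$. For each $i$, add to $\mathcal K_i(\Gamma)$ a new source with an arc of length $\mathrm{In}(i,b)$ to each $p_b$, $i<b<\beta_i$. Run Dijkstra's algorithm once from this source, and let $\varphi_i$ denote the resulting distances. The candidate is
$$\min_{x'\in X_w}\big(\varphi_i(x')+\mathrm{Out}(j,x')\big).$$
It is the length of a walk in $G\setminus F$. By Lemma 3.9 and Claim 3.11, $\varphi_i(x)\le|P[s,x]|$, so the candidate is at most $|P|$.

Evaluating it for all $j$ takes $O(w|X_w|)=\tilde O(n)$ time per $i$. The degree bound for the union is $\tilde O(\sqrt{n\sigma})=\tilde O(n/\sqrt w)$. These searches therefore take
$$\tilde O\Big(\frac n{\sqrt w}\cdot nw+n^2\Big)=\tilde O(n^2\sqrt w)=\tilde O(n^{5/2})$$
time. Summing over the scales and the two orientations completes the proof. ∎

**Proof of Theorem 1.1.** Step 1 takes $\tilde O(m\sqrt n+n^2)$ time by Lemma 3.2. Step 2 is covered by Lemma 3.6. Steps 3 and 4 are covered by Claim 3.7 and Lemmas 3.8 and 3.12. The output consists of $O(n^2)$ words and answers each query in constant time. The algorithm can fail only if one of the high probability events of Section 2 fails. ∎

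## 4 Lower Bound for Dual Failure Replacement Paths

We follow the approach of [VWX22], reducing from triangle detection with parts of unequal size. The gadget is a two-sided version of the one in [Par15]: two failures select one of $k^2$ routes with strictly monotone lengths.

Let $A$, $B$ and $C$ be the parts of a tripartite graph, where $A=\{0,\dots,k-1\}^2$ and $|B|=|C|=\nu$. We order $A$ lexicographically and build a digraph $G^*$ from three components.

1. A *spine* $s=p_0,\dots,p_k=t$ and, for each $0\le i<k$, a *row* $q_{i,0},\dots,q_{i,k}$. Each of these is a directed path.
2. Internally disjoint directed *connecting paths*, for all $(i,j)\in A$:
   - from $p_i$ to $q_{i,0}$, of length $2k(k-i)-i$ (one for each $i$);
   - from $q_{i,k}$ to $p_{i+1}$, of length $2k(i+1)-(k-i-1)$ (one for each $i$);
   - from $q_{i,j}$ to a new vertex $a_{ij}$, of length $2(k-j)$;
   - from a new vertex $a'_{ij}$ to $q_{i,j+1}$, of length $2(j+1)$.
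3. A *middle part* on $B\cup C$. It has the edges $(a_{ij},b)$, $(b,c)$ and $(c,a'_{ij})$ whenever the corresponding vertices are adjacent in the tripartite graph.

The graph $G^*$ has $O(k^3+\nu)$ vertices and $O(k^3+k^2\nu+\nu^2)$ edges. Define
$$S(i,j)=2k(k-i)+2k-j,\qquad T(i,j)=2k(i+1)+k+j+1.$$
In the order of $A$, the function $S$ is strictly decreasing and $T$ is strictly increasing.

**Lemma 4.1.** *Let $F=\{(p_i,p_{i+1}),(q_{i,j},q_{i,j+1})\}$. Then $\mathrm{dist}(s,t,G^*\setminus F)\ge S(i,j)+3+T(i,j)$, with equality if and only if the vertex $(i,j)\in A$ lies in a triangle.*

**Proof.** Remove $F$ and the middle part. Then $t$ is unreachable from $s$. The vertex $a_{i'j'}$ is reachable from $s$ exactly when $(i',j')\le(i,j)$, and its distance is then $S(i',j')$. Similarly, $t$ is reachable from $a'_{i'j'}$ exactly when $(i',j')\ge(i,j)$, at distance $T(i',j')$.

Every $s$–$t$ path in $G^*\setminus F$ thus crosses the middle part, and each crossing has three edges. By monotonicity, the path has length at least $S(i,j)$ before its first crossing and at least $T(i,j)$ after its last one. Equality is attainable exactly when there is a single crossing from $a_{ij}$ to $a'_{ij}$. Such a crossing is a triangle through $(i,j)$. ∎

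**Proof of Theorem 1.2.** Take a tripartite graph with parts of size $\nu$. Put $n=\lceil\nu^{2/\alpha}\rceil$ and $k=\lceil n^{1/3}\rceil$. Since $4/3\le\alpha\le2$, we have $k^2=O(\nu)$ and $\nu\le n$.

Split the first part into $O(\nu/k^2)$ groups of size $k^2$, padding with isolated vertices, and build $G^*$ for each group. Each instance has $O(n)$ vertices and $O(n^\alpha)$ edges. By Lemma 4.1, its 2FRP table reveals whether some vertex of the group lies in a triangle.

We may assume that $\varepsilon\le2/3$. An algorithm with running time $O(n^{\alpha+2/3-\varepsilon})$ would then detect triangles in time
$$O\Big(\frac{\nu}{n^{2/3}}\cdot n^{\alpha+2/3-\varepsilon}\Big)=O(\nu^3n^{-\varepsilon})=O(\nu^{3-\varepsilon}).$$
By [VW18], this refutes the BMM hypothesis. ∎
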